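\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\mA}{\mathsf A}
\newcommand{\mJ}{\mathsf J}
\newcommand{\compl}{\mathsf C}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Solvable quotients and the cut number]{Solvable quotients detect boundary links
and the cut number of spatial handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the exterior of a genus 2 handlebody, or of a 2--component link, in $S^3$.
If $M$ has cut number 2, then $\pi_1(M)$ maps onto every solvable group with two
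generators; the classical Alexander ideal obstruction is the metabelian case of this remark.
We prove the converse, for which abelian--by--nilpotent groups already suffice.
The same quotients decide whether the handlebody has a boundary spine, and whether the link
is a boundary link. The underlying theorem holds for every finitely generated group with
first Betti number 2, and it implies that the free group of rank 2 is determined, among
finitely generated residually solvable groups, by the quotients of its derived series.
In arbitrary genus we show that colorings by finite quandles decide whether a given spine is
a boundary spine.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable 3--manifold, and consider the families of disjoint,
connected, two--sided, properly embedded surfaces with connected complement. The greatest size
of such a family is the \emph{cut number} $\cut(M)$. It is also the \emph{corank} of $\pi_1(M)$,
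that is the greatest rank of a free quotient, so it is at most the first Betti number
$b_1(M)$. For submanifolds of $S^3$ the case of equality is of special interest. Among link
exteriors it defines Smythe's \emph{homology boundary links} \cite{Sm}, and among general domains
it singles out those to which Helmholtz's method of cuts applies \cite{BFG}.

\smallskip

Benedetti and Frigerio \cite{BF} studied the exteriors of genus 2 handlebodies. They arranged the
ways in which a handlebody can be knotted into several levels, related the upper levels to the
existence of cutting surfaces, and separated the levels by means of quandle colorings, patterns
and Alexander ideals. Their test for the cut number is the following. If $\cut(M)=2$, then the
second Alexander ideal of $M$ is principal. By a theorem of Hillman, this ideal is principal exactly when
$\pi_1(M)$ maps onto the free metabelian group of rank 2 (see \cite{Hi} and \cite[\S 8]{BF}).

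The test works in one direction only. The corank can be computed, in principle, by the algorithms
of Makanin and Razborov for equations in free groups \cite{Ra}, but these do not tell which
invariants are responsible for the answer. One would like to know whether a cut number equal to~1 is
\emph{always} visible in some obstruction of Alexander type. The last section of \cite{BF} raises
a related question: can quandle colorings alone detect the levels of knotting?

\smallskip

We show that the Alexander obstruction is the first term of a sequence of obstructions, one for
each nilpotent covering of $M$, and that this sequence is complete. In short:

\smallskip

\emph{The exterior of a genus 2 handlebody, or of a 2--component link, has cut number 2 if and only
if its fundamental group maps onto every solvable group with two generators.}

\smallskip

We obtain similar characterizations of boundary links and of handlebodies with a boundary spine.
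As in \cite{BF}, the main results concern genus 2, and here the restriction is essential to the
proof. For a \emph{given} spine we can treat every genus, and we can use finite groups only.
Section~\ref{where} lists what we do not prove.

\section{Basic results on cut systems}\label{basic}

We write $F_n$ for the free group with basis $a_1,\dots,a_n$, and $F=F_2$ with basis $a,b$.
The lower central series of a group is $G=\gamma_1G\geq\gamma_2G\geq\cdots$, and the derived
series is denoted by $G^{(k)}$.

If $X\subseteq S^3$ is a link or a handlebody, $\compl(X)$ is its exterior. Let $H$ be a handlebody of
genus $n$. By a \emph{spine} of $H$ we mean a graph $\Theta=L\cup T$ with regular neighbourhood
$H$, where $L=K_1\cup\dots\cup K_n$ is a link and $T$ is a tree which meets $L$ in its $n$ leaves,
one on each $K_i$. For $n=2$ this is a handcuff graph, and $T$ is its isthmus.
The link $L$ is a \emph{boundary link} if its components bound disjoint Seifert surfaces. If the
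interiors of these surfaces can be chosen disjoint from $T$, then $\Theta$ is a
\emph{boundary spine}. In \cite{BF}, a genus 2 handlebody with no boundary spine is called
\emph{$(3)_S$--knotted}.

Let $M=\compl(X)$, where $X$ is a genus 2 handlebody or a 2--component link, and let $G=\pi_1(M)$.
Then $H_1(G)=\Z^2$. A \emph{cut system} is a non--separating pair of surfaces as in the
Introduction, and it is \emph{$\partial$--connected} if each surface has connected boundary.
We use the following known facts.

\begin{enumerate}
\item[(C1)] $\cut(M)=2$ if and only if there is an epimorphism $\varphi\colon G\to F$ \cite{St2}.
\item[(C2)] If $X$ is a handlebody and $\varphi$ is as in (C1), then the image under $\varphi$ of
$\pi_1(\partial M)$ is generated by two elements. By a theorem of Jaco, $M$ has a
$\partial$--connected cut system if and only if this image is $F$ \cite[\S 6]{BF}.
\item[(C3)] A genus 2 handlebody has a boundary spine if and only if its exterior has a
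$\partial$--connected cut system \cite[\S 7]{BF}.
\item[(C4)] If $X$ is a link and $\varphi$ is as in (C1), then $X$ is a boundary link if and only
if $\varphi$ sends each of the two meridians to a primitive element of $F$. In that case the two
images are conjugate to the two members of a basis \cite{Sm}, \cite[\S 6]{BF}.
\end{enumerate}

\section{Complete obstructions: statement of the main results}\label{results}

\subsection{The cut number}
For $c\geq 2$ we set
$$P_c=F/[\gamma_cF,\gamma_cF].$$
Thus $P_2$ is the free metabelian group of rank 2, and every abelian--by--nilpotent group with two
generators is a quotient of some $P_c$. The following is our main result.

\begin{teo}\label{main}
Let $G$ be a finitely generated group with $b_1(G)=2$. The following are equivalent:
\begin{enumerate}
\item $G$ maps onto $F$;
\item $G$ maps onto every solvable group with two generators;
\item $G$ maps onto $P_c$ for every $c\geq 2$.
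\end{enumerate}
\end{teo}

In (3) the epimorphisms are not required to be compatible with each other, nor to take prescribed
values on any element of $G$. Together with (C1) we get:

\begin{teo}\label{cutnumber}
Let $M$ be the exterior of a genus 2 handlebody or of a 2--component link. Then $\cut(M)=2$ if and
only if $\pi_1(M)$ maps onto $P_c$ for every $c$. In particular, a 2--component link is a
homology boundary link if and only if its group maps onto every solvable group with two generators.
\end{teo}

The case $c=2$ of this condition is the Alexander obstruction of \cite{BF}. For general $c$ it is a
condition on the derivations of $\pi_1(M)$ with values in the group ring of its $c$--th nilpotent
quotient (see Lemma~\ref{basis}). Theorem~\ref{main} also has a purely algebraic consequence.

\begin{cor}\label{rigid}
Let $G$ be a finitely generated residually solvable group such that $G/G^{(k)}\cong F/F^{(k)}$
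for every $k$. Then $G\cong F$.
\end{cor}

\subsection{Boundary spines and boundary links}
If we keep track of the boundary, the same quotients detect the next level of knotting.

\begin{teo}\label{levels}
\begin{enumerate}
\item A genus 2 handlebody $H$ has a boundary spine if and only if for every $c$ there is a
homomorphism $\pi_1(\compl(H))\to P_c$ which is surjective on $\pi_1(\partial H)$.
\item A 2--component link $L$ is a boundary link if and only if for every $c$ there is an
epimorphism $\pi_1(\compl(L))\to P_c$ sending the two meridians to conjugates of the images of
$a$ and $b$.
\end{enumerate}
\end{teo}

\subsection{Finite colorings}
When a candidate basis for the free quotient is given in advance, finite groups are enough, and the
rank is arbitrary.

\begin{teo}\label{hasse}
Let $n\geq 2$, let $G$ be finitely generated, and let $\iota\colon F_n\to G$ be a homomorphism
which is surjective on first homology. Then $\iota$ has a left inverse if and only if every
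homomorphism from $F_n$ to a finite abelian--by--nilpotent group factors through $\iota$.
\end{teo}

For instance, consider a system of $m$ equations in $m$ unknowns over $F_n$ whose matrix of exponent
sums has determinant $\pm1$. It has a solution in $F_n$ as soon as it has one in every finite
abelian--by--nilpotent quotient of $F_n$.

Let now $\Theta=L\cup T$ be a spine of genus $n\geq2$. After shrinking $T$ we may choose a diagram
in which $T$ is involved in no crossing. If $E$ is a group, an \emph{$E$--coloring} is a coloring of
the oriented diagram of $L$ by the conjugation quandle of $E$, that is an assignment of elements of $E$ to
the arcs which satisfies the Wirtinger relations.

\begin{teo}\label{spines}
$\Theta$ is a boundary spine if and only if, for every finite abelian--by--nilpotent group $E$ and
all $e_1,\dots,e_n\in E$, there is an $E$--coloring in which the arc of $K_i$ meeting $T$ has
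color $e_i$, for $i=1,\dots,n$.
\end{teo}

\subsection{Comparison with earlier work}
Necessary conditions for a link to be a homology boundary link go back to Smythe \cite{Sm} and are
treated at length in \cite{Hi}. Conditions involving the whole derived series appear in the work of
Cochran and Harvey \cite{CH}. We are not aware of a previous converse. The case $c=2$ is not enough
in Theorem~\ref{main}: Baumslag \cite{Ba} found non--free residually nilpotent groups having the same
nilpotent and metabelian quotients as $F$, and these have corank~1.

Corollary~\ref{rigid} is an analogue, for infinite solvable quotients, of Remeslennikov's question
whether free groups are determined by their finite quotients (see \cite{JSZ} for recent work on it).
The result closest to Theorem~\ref{hasse} is due to Jaikin-Zapirain \cite{JZ}: a homomorphism from $F_n$
to a finitely generated residually (finite solvable) group is an isomorphism if it induces an
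isomorphism of prosolvable completions. Theorem~\ref{hasse} deals with retractions and needs only
abelian--by--nilpotent quotients. For arbitrary equations over free groups the local--global
principle fails \cite{CK}.

The ring of series in Subsection~\ref{series} comes from Eizenbud and Lichtman \cite{EL}. Comparing
expansions in two opposite directions, as we do in Lemma~\ref{fatou}, is an idea familiar from the use
of Novikov rings by Kielak \cite{Ki}. The new ingredients are Propositions~\ref{core}
and~\ref{short}, which allow us to work with no prescribed basis.

\section{Linear systems over residually nilpotent groups}\label{linear}

In this Section we give two criteria for a linear system over a group ring to have a solution,
in terms of its reductions to nilpotent quotients. Unknowns are columns and matrices act on the
left, so the solutions of a homogeneous system form a right module. A column $s$ is
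\emph{unimodular} if $\tau s=1$ for some row $\tau$. The \emph{support} of a column is the union
of the supports of its entries.

\subsection{Towers}
\begin{defi}
A \emph{tower} on a group $\Gamma$ is a chain $\Gamma=N_0>N_1>N_2>\cdots$ of normal subgroups with
trivial intersection, such that each $N_i/N_{i+1}$ is an infinite cyclic central subgroup of
$\Gamma/N_{i+1}$. We set $R_k=\Q[\Gamma/N_k]$.
\end{defi}

We fix a tower. Observe that each $N_i$ inherits one. Choose a generator $t_i$ of $N_i/N_{i+1}$ for
every $i$, and call $g\in N_i\setminus N_{i+1}$ positive if its class is a positive power of $t_i$.
This defines a two--sided invariant order on $\Gamma$ and on each $\Gamma/N_k$, and the projections
are non--decreasing. Inverting all the $t_i$ gives the reverse order.

The group $\Gamma/N_k$ is finitely generated, nilpotent and ordered. Hence $R_k$ is a Noetherian
domain whose only units are the scalar multiples of group elements \cite{Pa}. In particular $R_k$
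is an Ore domain. The \emph{rank} of a matrix over $R_k$ is its rank over the division ring of
fractions, or equivalently over any division ring containing $R_k$. By clearing denominators, a
homogeneous system over $R_k$ has a non--zero solution exactly when its rank is smaller than the
number of unknowns.

We often reduce a system over $\Q\Gamma$ to a system over $\Q N_i$ as follows. Take representatives
$g_\omega$ of finitely many cosets of $N_i$, and look for solutions of $\mA x=0$ of the form
$x=\sum_\omega g_\omega x_\omega$, where the $x_\omega$ are columns over $\Q N_i$. Collecting the terms
of $\mA x$ coset by coset gives a finite system over $\Q N_i$ in the unknowns $x_\omega$. This
operation commutes with reduction modulo $N_k$, for $k\geq i$.

\subsection{Series}\label{series}
The formal sums $\sum_{g\in\Gamma}\lambda_g g$, $\lambda_g\in\Q$, with well--ordered support form the
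Malcev--Neumann division ring $\Q((\Gamma))$ (see \cite[Chapter 13]{Pa}). Let $S_i$ be the set of
those sums whose support meets every coset of $N_i$ in a finite set. The support of such a sum
projects onto a well--ordered subset of $\Gamma/N_i$. An element of an ordered group can be written
in only finitely many ways as a product of elements of two given well--ordered sets, so $S_i$ is a
subring. We have $\Q\Gamma=S_0\subseteq S_1\subseteq\cdots$, and we set $S=\bigcup_iS_i$.

For $k\geq i$, define $S_{i,k}\subseteq\Q((\Gamma/N_k))$ in the same way, using the cosets of
$N_i/N_k$. Adding up the coefficients along the cosets of $N_k$ gives a ring homomorphism
$$\pi_k\colon S_i\to S_{i,k}$$
which extends the projection $\Q\Gamma\to R_k$.

\begin{lem}\label{rank}
$S$ is a division ring. The rank over $S$ of a matrix with entries in $\Q\Gamma$ equals the rank of
its image over $R_k$, for every large $k$.
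\end{lem}

\begin{proof}
Let $0\neq f\in S_i$, and let $g$ be the least element of its support. Since the support meets
$gN_i$ in a finite set, there is $j\geq i$ such that it meets $gN_j$ only in $g$. Then
$f=\lambda g(1-h)$, where the support of $h\in S_j$ projects onto a well--ordered set of positive
elements of $\Gamma/N_j$. By Neumann's lemma \cite[Chapter 13]{Pa}, an element of $\Gamma/N_j$ is a
product of elements of this set in only finitely many ways, products of all lengths being allowed.
Therefore $(1-h)^{-1}=\sum_{r\geq0}h^r$ lies in $S_j$, and $f$ is invertible in $S$.

If $\mA$ has rank $r$ over $S$, there are invertible matrices $U,V$ over $S$ such that $U\mA V$ is
diagonal with $r$ entries equal to 1 and the others equal to 0. The entries of $U^{\pm1}$ and
$V^{\pm1}$ lie in some $S_i$, and we may apply $\pi_k$ for every $k\geq i$.
\end{proof}

The reverse order gives rings $S_i^-$ and $S^-$ with the same properties.

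\subsection{Systems with a unique solution}

\begin{lem}\label{fatou}
Let $\mJ x=e$ be a finite system over $\Q\Gamma$. Suppose that, for infinitely many $k$, it has
exactly one solution $x_k$ over $R_k$. Then it has a solution over $\Q\Gamma$.
\end{lem}

\begin{proof}
Let $m$ be the number of unknowns. For the given values of $k$, both $\mJ$ and $(\mJ\,|\,e)$ have
rank $m$ over $R_k$. By Lemma~\ref{rank} they have rank $m$ over $S$ and over $S^-$. So for some $i$
there are solutions $x^+$ over $S_i$ and $x^-$ over $S_i^-$. For the given values of $k\geq i$ the
solution is unique also over the two Malcev--Neumann rings of $\Gamma/N_k$, so
$\pi_k(x^+)=x_k=\pi_k(x^-)$.

Fix $g\in\Gamma$. For large $k$, the coset $gN_k$ meets the supports of $x^+$ and $x^-$ at most in
$g$. Hence the coefficient of $g$ in $x^+$, and also in $x^-$, equals the coefficient of $gN_k$ in
$x_k$. We conclude that $x^+=x^-$ as formal sums. Their common support is well--ordered by an order and
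by its reverse, so it is finite.
\end{proof}

\subsection{Systems with a cyclic module of solutions}
Let $\mA$ be a finite matrix over $\Q\Gamma$ with $m$ columns, and set
$$Z_k=\{x\in R_k^m\ |\ \mA x=0\}.$$
Suppose that $Z_k$ is generated by a non--zero column. Then $\mA$ has rank $m-1$ over $R_k$, and the
generator is unique up to right multiplication by a unit. We want to show that the generators cannot
become more and more complicated as $k$ grows. The first step is to bound them modulo a fixed $N_i$.

\begin{lem}\label{bounded}
Suppose that $Z_k$ is generated by a non--zero column for infinitely many $k$. Then for every $i$
there is a finite set $\Phi\subseteq\Gamma/N_i$ such that, for infinitely many $k\geq i$, the module
$Z_k$ has a generator whose support projects onto $\Phi$.
\end{lem}

\begin{proof}
It suffices to find a finite set \emph{containing} the projections, since a finite set has finitely
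many subsets. We argue by induction on $i$, for all towers and matrices at once. The case $i=0$ is
trivial.

Let $i\geq1$, let $t\in\Gamma$ represent $t_0$, and put $A_k=\Q[N_1/N_k]$. Then
$R_k=\bigoplus_{j\in\Z}t^jA_k$ is a graded domain. The \emph{width} of a non--zero element or column is the
difference between the highest and the lowest degree occurring in it. Let the entries of $\mA$ have
degrees in $[-d,d]$, and put $\ell=2d(m-1)$.

Let $s_k$ generate $Z_k$. This module is defined by $m-1$ of the rows of $\mA$. Looking for solutions with
degrees in $[0,\ell]$, we obtain $(m-1)(\ell+1+2d)$ equations over $A_k$ in $m(\ell+1)$ unknowns. The
number of unknowns exceeds the number of equations by 1, so there is a non--zero solution
$s_kr$ of width at most $\ell$. Widths add under multiplication, so $s_k$ has width at most $\ell$.

We multiply $s_k$ on the right by a power of $t$ and pass to a subsequence, so that the lowest degree
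of $s_k$ is 0 and the highest is a fixed number $w$. The solutions with degrees in $[0,w]$ are then
exactly the elements of $s_kA_k$. They are also the solutions over $A_k$ of a fixed finite system
over $\Q N_1$, in the unknowns $x_0,\dots,x_w$ given by $x=\sum t^jx_j$. We apply the inductive
hypothesis to this system and to the tower of $N_1$. It provides a finite set
$\Phi'\subseteq N_1/N_i$ such that, for infinitely many $k$ and after multiplying $s_k$ by a unit of
$A_k$, the support of $s_k$ projects into $\bigcup_{j=0}^wt^j\Phi'$.
\end{proof}

\begin{prop}\label{core}
Suppose that $Z_k$ is generated by a unimodular column for infinitely many $k$. Then $\mA x=0$ has a
non--zero solution over $\Q\Gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{rank}, $\mA$ has rank $m-1$ over $S$. So there is a solution $\eta$ over $S$ with some
entry, say the first, equal to 1. We fix $i$ such that $\eta$ has entries in $S_i$. For
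$0\neq f\in S_{i,k}$, let $\ini(f)\in R_k$ be the part of $f$ supported on the least coset of $N_i/N_k$
that meets the support of $f$. Since $R_k$ is a domain, $\ini(ff')=\ini(f)\ini(f')$.

Take $\Phi\subseteq\Gamma/N_i$ and generators $s_k$ as in Lemma~\ref{bounded}, starting from the values
of $k$ in the statement. Each $s_k$ is unimodular, say $\tau_ks_k=1$. Let $u_k$ be the first entry of
$s_k$. The solutions over $\Q((\Gamma/N_k))$ form a line, which contains $\pi_k(\eta)$. Hence
$$s_k=\pi_k(\eta)\,u_k,\qquad\text{and so}\qquad \big(\tau_k\,\pi_k(\eta)\big)\,u_k=1\quad\text{in }S_{i,k}.$$
It follows that $\ini(u_k)$ has a left inverse in the domain $R_k$. So it is a unit, that is a scalar
multiple of a single group element.

Choose representatives $g_\omega\in\Gamma$ of the cosets $\omega\in\Phi$, and put $B_k=\Q[N_i/N_k]$.
After passing to a subsequence, $\ini(u_k)$ is supported on the same coset $\omega_0\in\Phi$ for all
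$k$. After multiplying $s_k$ on the right by a unit of $B_k$, we have $\ini(u_k)=g_{\omega_0}$.
Now consider the following finite system over $\Q N_i$, in the unknown columns $x_\omega$:
\begin{equation}\label{square}
\mA\Big(\sum_{\omega\in\Phi}g_\omega x_\omega\Big)=0,\qquad
\text{the first entry of }x_{\omega_0}\text{ equals }1 .
\end{equation}
The column $s_k$ gives a solution over $B_k$, and we claim that it is the only one. Any solution has the
form $s_kr$ with $0\neq r\in R_k$. Let $\rho_-$ and $\rho_+$ be the least and the greatest element of
$\Gamma/N_i$ in the projection of the support of $r$. The projection of the support of $s_kr$ contains
$(\min\Phi)\rho_-$ and $(\max\Phi)\rho_+$, and it is contained in $\Phi$. Thus $\rho_-\geq1\geq\rho_+$,
which means that $r\in B_k$. Then the first entry of $x_{\omega_0}$ is $r$, so $r=1$.

By Lemma~\ref{fatou}, applied to the tower of $N_i$, the system \eqref{square} has a solution over
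$\Q N_i$. This gives a non--zero solution of $\mA x=0$ over $\Q\Gamma$.
\end{proof}

\section{Derivations and the cut number}\label{proofmain}

In this Section we prove Theorem~\ref{main}. From the epimorphisms onto the $P_c$ we construct a
non--inner derivation with values in a group ring, and then we apply Stallings' theorem on ends.

\subsection{Nilpotent quotients}
For a finitely generated group $G$, let $G_c$ be the normal subgroup consisting of the elements that have a
positive power in $\gamma_cG$. So $G/G_c$ is the largest torsion--free quotient of $G$ which is nilpotent
of class less than $c$. We put $G_\infty=\bigcap_cG_c$.

\begin{lem}\label{nilpotent}
Suppose that $b_1(G)=n\geq2$, and that $G$ maps onto $F_n/\gamma_cF_n$ for every $c$. Then:
\begin{enumerate}
\item every epimorphism $G\to F_n/\gamma_cF_n$ has kernel $G_c$;
\item $\Gamma=G/G_\infty$ has a tower which includes all the subgroups $G_c/G_\infty$;
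\item an epimorphism $G'\to G$, where $G'$ is finitely generated and $b_1(G')=n$, induces an
isomorphism $G'/G'_\infty\to\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Any $n$ elements which span $H_1(G;\Q)$ generate a subgroup of finite index in the nilpotent group
$G/G_c$. So the Hirsch length of $G/G_c$ is at most that of $F_n/\gamma_cF_n$. An epimorphism as in (1)
factors through $G/G_c$, where it has finite, hence trivial, kernel. This proves (1), and (3) follows by
applying (1) to $G'$. By (1), $G_c/G_{c+1}\cong\gamma_cF_n/\gamma_{c+1}F_n$ is a non--trivial free
abelian group of finite rank, central in $G/G_{c+1}$. Refining the series gives (2).
\end{proof}

In the situation of the Lemma we fix such a tower, and we let $R$ be either $\Q\Gamma$ or some $R_k$.
A \emph{derivation} is a map $z\colon G\to R$ such that $z(gh)=z(g)+gz(h)$. Derivations form a right
$R$--module. The \emph{inner} ones are the multiples $\delta r$ of the derivation $\delta(g)=g-1$.
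If $G=\langle x_1,\dots,x_m\,|\,r_1,\dots,r_l\rangle$, then $z\mapsto(z(x_1),\dots,z(x_m))$ identifies
the derivations with the solutions of the homogeneous system given by the Fox Jacobian
$(\partial r_j/\partial x_h)$. Moreover $z(g)=\sum_h(\partial g/\partial x_h)\,z(x_h)$ for every word $g$
\cite{Fox}.

\begin{lem}\label{der}
Let $z\colon G\to R$ be a derivation. Then $z$ factors through $\Gamma$. If $z$ vanishes on a set of
elements spanning $H_1(G;\Q)$, then $z=0$.
\end{lem}

\begin{proof}
Since $\Q\Gamma$ embeds in $\prod_kR_k$, we may assume $R=R_k$. Let $I$ be the augmentation ideal of
$R$. By Jennings' theorem \cite{Je}, $\bigcap_jI^j=0$. The derivation $z$ defines a homomorphism from $G$ to
the torsion--free nilpotent group $(R/I^j)\rtimes(\Gamma/N_k)$. Hence $z(G_\infty)\subseteq I^j$ for every
$j$, which gives the first claim. If $z(G)\subseteq I^j$, with $I^0=R$, then $z$ induces a homomorphism
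from $G$ to the rational vector space $I^j/I^{j+1}$. Under the hypothesis of the second claim this
homomorphism is zero, so $z(G)\subseteq I^{j+1}$. By induction $z=0$.
\end{proof}

For the rest of this Section, $G$ satisfies $b_1(G)=2$ and maps onto every $P_c$. Thus
Lemma~\ref{nilpotent} applies with $n=2$. Let $\rho\colon G\to P_c$ be an epimorphism, and use it to
identify $G/G_c$ with $F/\gamma_cF$. We choose $\tilde a,\tilde b\in G$ which are sent by $\rho$ to the
classes of $a,b$, and we denote their images in $G/G_c$ again by $a,b$.

\begin{lem}\label{basis}
Let $R=\Q[G/G_c]$. The module of derivations $G\to R$ has a basis $\alpha,\beta$ such that
$$\alpha(\tilde a)=\beta(\tilde b)=1,\qquad\alpha(\tilde b)=\beta(\tilde a)=0,\qquad
\delta=\alpha\cdot(a-1)+\beta\cdot(b-1).$$
Moreover, all the epimorphisms $G\to P_c$ have the same kernel.
\end{lem}

\begin{proof}
The two Fox derivatives $F\to\Q[F/\gamma_cF]$ factor through $P_c$, and we let $\alpha,\beta$ be their
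pull--backs by $\rho$. The elements $\tilde a,\tilde b$ span $H_1(G;\Q)$. By Lemma~\ref{der}, every
derivation satisfies $z=\alpha\cdot z(\tilde a)+\beta\cdot z(\tilde b)$, and the first statement follows.
An element of $\gamma_cF$ lies in $[\gamma_cF,\gamma_cF]$ exactly when both its Fox derivatives vanish
in $\Q[F/\gamma_cF]$ \cite{Fox}. So $\ker\rho$ consists of the elements of $G_c$ on which all the derivations
$G\to R$ vanish, and this description does not involve $\rho$.
\end{proof}

\subsection{Short derivations}
The module of Lemma~\ref{basis} has rank 2, so Proposition~\ref{core} does not apply to it. We extract
from it a module of rank 1 over a smaller group. In the free group, the generator of this
module is the Fox derivative with respect to a basis element of degree 1, the other basis element
having degree 0.

Let $\deg\colon G\to\Gamma/N_1\cong\Z$ be the projection. Choose generators $t,x_2,\dots,x_m$ of $G$ with
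$$\deg t=1,\qquad\deg x_h=0\quad(h\geq2),\qquad x_2\notin G_2 .$$
Since $b_1(G)=2$, there are $m-2$ relators in these generators whose vectors of exponent sums are linearly
independent. The group they define maps onto $G$ and has first Betti number 2. By
Lemma~\ref{nilpotent}(3), replacing $G$ by this group does not change $\Gamma$. We may therefore assume
that
$$G=\langle t,x_2,\dots,x_m\ |\ r_1,\dots,r_{m-2}\rangle .$$

Fix $c\geq2$, let $N_k=G_c/G_\infty$, and write $R=R_k$ and $A=\Q[N_1/N_k]$. For an integer $q\geq-1$, let
$$Z[q]=\Big\{\text{derivations }z\colon G\to R\ \Big|\ z(t)\in A,\ \ z(x_h)\in\bigoplus_{j=0}^qt^jA
\ \text{ for }h\geq2\Big\}.$$
This is the module of solutions over $A$ of a finite homogeneous system $\mA[q]$ in $1+(m-1)(q+1)$
unknowns. The system is defined over $\Q N_1$ and does not depend on $c$. If the entries of the Jacobian have
degrees in $[-d,d]$ and $q\geq0$, it has at most $(m-2)(q+1+2d)$ equations. Therefore
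\begin{equation}\label{qbound}
Z[q]\neq0\quad\text{for}\quad q=2d(m-2),\quad\text{whatever the value of }c.
\end{equation}

\begin{prop}\label{short}
Let $q\geq-1$ be the least integer such that $Z[q]\neq0$. Then the $A$--module $Z[q]$ is generated by a
unimodular column.
\end{prop}

\begin{proof}
Every automorphism of $\Z^2$ lifts to $F$, so we may choose $\rho$ in such a way that $\deg a=1$ and $\deg b=0$.
Let $\cA$ be the division ring of fractions of $A$. Inside the division ring of fractions of $R$, consider
the graded domain $\cR=\bigoplus_jt^j\cA$. We write $\cR_{[0,p]}$ for the span of the degrees $0,\dots,p$,
which is zero if $p<0$. The elements $b-1$ and $x_2-1$ are non--zero in $A$, so they are invertible in
$\cR$.

\smallskip

\emph{Step 1: two normal forms.} Two derivations $G\to\cR$ are \emph{equivalent} if they differ by
$\delta y$ for some $y\in\cR$. We call a derivation $z$ \emph{$p$--short} if
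$$z(t)\in\cR_{[0,p+1]}\qquad\text{and}\qquad z(x_h)\in\cR_{[0,p]}\quad\text{for }h\geq2 .$$
A non--zero $p$--short derivation has $p\geq-1$. If $y\in\cR_{[0,p]}$, then $\delta y$ is $p$--short.

We call $z$ \emph{normalized} if $z(t)\in\cA$. We have
$$\cR=\cA\oplus(t-1)\cR,\qquad R=A\oplus(t-1)R,\qquad
\cR_{[0,p+1]}=\cA\oplus(t-1)\cR_{[0,p]}\quad(p\geq-1).$$
Hence every equivalence class contains exactly one normalized derivation. This derivation takes values in
$R$ if some member of the class does, and it is $p$--short if some member of the class is. The module $Z[p]$
consists of the normalized $p$--short derivations with values in $R$.

Every class also contains exactly one derivation vanishing on $x_2$, namely
$$z^\flat=z-\delta\cdot(x_2-1)^{-1}z(x_2).$$
The map $z\mapsto z^\flat$ is right $\cR$--linear and kills $\delta$. If $z$ is $p$--short, so is $z^\flat$.

\smallskip

\emph{Step 2: the elements of $Z[q]$ are homogeneous multiples of $\alpha$.} Let $z$ be a derivation with
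values in $R$. By Lemma~\ref{basis},
\begin{equation}\label{lambda}
z=\alpha\lambda(z)+\delta y,\qquad\text{where}\quad y=(b-1)^{-1}z(\tilde b),\quad
\lambda(z)=z(\tilde a)-(a-1)y .
\end{equation}
So $z^\flat=\alpha^\flat\lambda(z)$. The derivation $\alpha$ is not equivalent to 0, because
$\alpha=\delta y'$ would give $(b-1)y'=0$. Thus $\alpha^\flat\neq0$.

Let $0\neq z\in Z[q]$. Since $z$ is normalized, it is not equivalent to 0, and $\lambda(z)\neq0$. Let $j$ be
the lowest degree of $\lambda(z)$, and $w$ its width. The derivation $\alpha^\flat\lambda(z)$ is $q$--short,
and in $\cR$ both the lowest and the highest degrees add under multiplication. Hence $\alpha^\flat t^j$ is
$(q-w)$--short. By Step~1, the normalized derivation $s$ equivalent to $\alpha t^j$ is a non--zero element of
$Z[q-w]$. The minimality of $q$ gives $w=0$. So $\lambda(z)\in t^j\cA$ and $s\in Z[q]$. Since $\lambda$ is
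additive and takes only homogeneous values on $Z[q]$, the degree $j$ is the same for all the non--zero
$z\in Z[q]$.

\smallskip

\emph{Step 3: $s$ generates $Z[q]$.} Let $z\in Z[q]$ and let $y$ be as in \eqref{lambda}. Since $\deg a=1$, we
may write $y=\sum_ia^iy_i$ with $y_i\in\cA$, almost all zero. Then
$$\lambda(z)+\sum_ia^i(y_{i-1}-y_i)=z(\tilde a)\in R .$$
As $\lambda(z)$ is homogeneous of degree $j$, we get $y_{i-1}-y_i\in A$ for every $i\neq j$. Descending
induction shows that $y_i\in A$ for $i\geq j$, and ascending induction shows that $y_i\in A$ for $i<j$. So
$y\in R$, whence $\lambda(z)=t^ju$ for some $u\in A$. The derivation $z-su$ is normalized and equivalent to 0,
so $z=su$.

\smallskip

\emph{Step 4: $s$ is unimodular.} Let $\sigma\colon R\to A$ be the right $A$--linear map given by
$\sigma(a^iu)=u$ for $u\in A$. It vanishes on $(a-1)R$. We have $s=\alpha t^j+\delta y'$ with $y'\in R$, so
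$$\sigma(s(\tilde a))=\sigma\big(t^j+(a-1)y'\big)=a^{-j}t^j,$$
which is a unit of $A$. The value $z(\tilde a)$ is a fixed left $R$--linear combination of
$z(t),z(x_2),\dots,z(x_m)$. Hence $z\mapsto\sigma(z(\tilde a))$ is the restriction to $Z[q]$ of a right
$A$--linear functional on $A^{1+(m-1)(q+1)}$. This functional takes a unit value on $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are obvious. Assume (3), and keep the notation
above. By \eqref{qbound}, the integer $q$ of Proposition~\ref{short} takes the same value for infinitely many
$c$. So Proposition~\ref{core} applies to the system $\mA[q]$ and to the tower of $N_1$. It gives a non--zero
derivation $z\colon G\to\Q\Gamma$ with $z(t)\in\Q N_1$. By Lemma~\ref{der}, $z$ is a derivation of $\Gamma$. It
is not inner, because $(t-1)r\in\Q N_1$ implies $r=0$.

Thus $H^1(\Gamma;\Q\Gamma)\neq0$, that is, the finitely generated group $\Gamma$ has more than one end. It is
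torsion--free and not cyclic, so by Stallings' theorem \cite{St1} it is a free product $\Gamma_1*\Gamma_2$ of
non--trivial groups. Each $\Gamma_i$ is finitely generated and residually torsion--free nilpotent, so it maps
onto $\Z$. Therefore $\Gamma$, and with it $G$, maps onto $F$. \qed

\medskip

By Lemma~\ref{nilpotent}(1), any epimorphism $G\to F$ has kernel $G_\infty$. So under the conditions of
Theorem~\ref{main} we have $\Gamma\cong F$. Theorem~\ref{cutnumber} follows from Theorem~\ref{main} and (C1).

\begin{proof}[Proof of Corollary~\ref{rigid}]
The hypothesis gives $b_1(G)=2$ and condition (2) of Theorem~\ref{main}, so there is an epimorphism
$\varphi\colon G\to F$. Free solvable groups of finite rank are residually finite, hence Hopfian. So the induced
epimorphism $G/G^{(k)}\to F/F^{(k)}$ is injective for every $k$, and $\ker\varphi\subseteq\bigcap_kG^{(k)}=1$.
\end{proof}

\section{Colorings by finite quandles}\label{finite}

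\subsection{Proof of Theorem~\ref{hasse}}
The condition is clearly necessary, so suppose that it holds. We write $a_i$ also for $\iota(a_i)$.

Since $\iota$ is surjective on first homology, it induces an epimorphism $F_n/\gamma_cF_n\to G/\gamma_cG$ for every
$c$. This map is injective, because $F_n/\gamma_cF_n$ is residually finite and each of its finite quotients
factors through $G$. Hence Lemma~\ref{nilpotent} applies, $G_c=\gamma_cG$, and the induced map
$F_n\to\Gamma=G/G_\infty$ is injective. It is enough to show that this map is onto.

Take generators $a_1,\dots,a_n,x_1,\dots,x_m$ of $G$, and finitely many relators $r_1,\dots,r_l$ which define a group
whose first homology is still generated by the $a_i$. This group satisfies our hypotheses, and it has the same
$\Gamma$ by Lemma~\ref{nilpotent}(3). So we may assume that it is $G$.

Fix $i$. The derivations of $G$ with $z(a_i)=1$ and $z(a_j)=0$ for $j\neq i$ correspond to the solutions of
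\begin{equation}\label{marked}
\mJ x=e,\qquad\mJ=(\partial r_j/\partial x_h),\qquad e=-(\partial r_j/\partial a_i).
\end{equation}
Let $Q=G/\gamma_cG$. We claim that \eqref{marked} has a solution over $\Z Q$. Otherwise $e$ is non--zero in the
finitely generated right $\Z Q$--module $C=(\Z Q)^l/\mJ(\Z Q)^m$. By Hall's theorem \cite{Ha}, finitely generated
abelian--by--nilpotent groups are residually finite. Applied to the semidirect product of $C$ and $Q$, this gives
a finite quotient module of $C$ in which $e$ is non--zero. If $\mathfrak a$ is its annihilator, then
\eqref{marked} has no solution over the finite ring $\Lambda=\Z Q/\mathfrak a$.

Let $\bar Q$ be the image of $Q$ in the group of units of $\Lambda$. The group $\Lambda\rtimes\bar Q$ is finite and
abelian--by--nilpotent. Consider the homomorphism $F_n\to\Lambda\rtimes\bar Q$ which sends $a_i$ to $(1,\bar a_i)$, and
$a_j$ to $(0,\bar a_j)$ for $j\neq i$. By hypothesis it extends to $G$. The second component of the extension is
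the natural map $G\to\bar Q$, because the $a_j$ generate every nilpotent quotient of $G$. So the first component is a
derivation, which solves \eqref{marked} over $\Lambda$. This contradiction proves the claim.

By Lemma~\ref{der} the solution is unique over $\Q Q$. Since $c$ is arbitrary, Lemma~\ref{fatou} gives a derivation
$z_i\colon G\to\Q\Gamma$ with $z_i(a_i)=1$ and $z_i(a_j)=0$ for $j\neq i$. By Lemma~\ref{der} again,
$$g-1=\sum_{i=1}^nz_i(g)\,(a_i-1)\qquad\text{in }\Q\Gamma,\quad\text{for every }g\in G.$$
Apply both sides to the trivial coset in the permutation module $\Q[\Gamma/F_n]$. The right hand side gives 0, so the
image of $g$ lies in $F_n$. Hence $\Gamma=F_n$. \qed

\subsection{Proof of Theorem~\ref{spines}}
Let $G=\pi_1(\compl(L))$, with base point on $T$, and let $\mu_i$ be the Wirtinger generator of the arc of $K_i$ that
meets $T$. Since $T$ has no crossings, $\mu_i$ is represented by a loop which follows $T$, goes once around $K_i$, and
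comes back. The $E$--colorings are the homomorphisms $G\to E$. The map $\iota\colon F_n\to G$, $a_i\mapsto\mu_i$, is an
isomorphism on first homology. By Theorem~\ref{hasse}, the coloring condition holds if and only if there is a
homomorphism $\varphi\colon G\to F_n$ with $\varphi(\mu_i)=a_i$ for all $i$.

It remains to recall why this is equivalent to $\Theta$ being a boundary spine; the argument is the classical one for
boundary links \cite{Sm}. Disjoint Seifert surfaces whose interiors miss $T$ give such a $\varphi$, by the Pontryagin--Thom
construction. Conversely, let $\varphi$ be given. The preferred longitude of $K_i$ commutes with $\mu_i$, so it is sent
to a power of $a_i$. Its homology class does not involve $\mu_i$, so it is sent to 1. Map $T\cap\compl(L)$ to the
vertex of a wedge of $n$ circles, and map the $i$--th boundary torus onto the $i$--th circle by collapsing the longitudes.
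The wedge is aspherical, so this extends to a map on $\compl(L)$ which induces $\varphi$. Take the preimages of $n$ regular
values, one in each circle and distinct from the vertex, and discard their closed components. We obtain disjoint
Seifert surfaces which miss $T$. \qed

\section{Boundary spines and boundary links}\label{boundary}

We now prove Theorem~\ref{levels}. In both parts the condition is necessary, by (C1)--(C4). So we assume that it
holds, and we let $G$ be the fundamental group of the exterior. By Theorem~\ref{main} there is an epimorphism
$\varphi\colon G\to F$, and it identifies $\Gamma=G/G_\infty$ with $F$.

\subsection{Handlebodies}
By Lemma~\ref{basis}, the given map $G\to P_c$ and the composition $G\to F\to P_c$ differ by an automorphism of $P_c$.
So the subgroup $\varphi(\pi_1(\partial H))$ maps onto every $P_c$. By (C2), this subgroup is the image of an endomorphism
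$\iota$ of $F$, and $\iota$ is surjective on first homology.

Let $E$ be a finite abelian--by--nilpotent group. Every homomorphism $F\to E$ factors through some $P_c$, so it is
determined by its composition with $\iota$. Thus composition with $\iota$ is an injective map of the finite set
$\Hom(F,E)$ to itself, and it is therefore surjective. By Theorem~\ref{hasse}, $\iota$ has a left inverse. This is an
epimorphism $F\to F$, hence an automorphism, so $\iota$ is onto. By (C2) and (C3), $H$ has a boundary spine. \qed

\subsection{Links}
Let $\mu\in G$ be the first meridian. By (C4) and by symmetry, it suffices to show that $w=\varphi(\mu)$ is primitive.

After composing the given epimorphism $G\to P_c$ with an inner automorphism, we may take $\tilde a=\mu$ in
Lemma~\ref{basis}. The derivations $G\to\Q[G/G_c]$ vanishing on $\mu$ are then the multiples of $\beta$. Fix a finite
presentation of $G$. These derivations are the solutions of the system formed by the Jacobian and by the row of the Fox
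derivatives of $\mu$. The column representing $\beta$ is unimodular, because $\beta(\tilde b)=1$. By
Proposition~\ref{core} and Lemma~\ref{der}, there is a non--zero derivation $z\colon F\to\Q F$ with $z(w)=0$.

Let $D$ be the amalgamated product of $F$ and $\Z^2$ obtained by identifying $w$ with a basis element of $\Z^2$. We extend
$z$ to a derivation $D\to\Q D$ which vanishes on $\Z^2$. It is not inner, because an inner derivation vanishing on an
element of infinite order is zero. By Stallings' theorem, the torsion--free group $D$ acts on a tree with trivial edge
stabilizers and no global fixed point. The subgroup $\Z^2$ fixes a vertex $v$, and $v$ is the only vertex fixed by $w$.
The subgroup $F$ does not fix $v$, since otherwise $D$ would. So the stabilizer of $v$ in $F$ is a proper free factor
which contains $w$, and $w$ is a power of a primitive element. The class of $w$ in $H_1(F)$ belongs to a basis, so $w$
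itself is primitive. \qed

\section{Perspectives}\label{where}
In genus 2 we have obtained complete families of obstructions to the existence of a cut system and of a
$\partial$--connected cut system. We have not treated the intermediate notion of $\partial_R$--connected cut system of
\cite{BF}. Our methods also leave the following questions open.

\begin{enumerate}
\item[(a)] \emph{Is it enough to use finite solvable groups in Theorem~\ref{main}?} Proposition~\ref{core} needs a
module of solutions which is free of rank 1. Finite quotients can be expected to see only that it is projective, and
group rings of non--abelian nilpotent groups do have non--free projective modules \cite{Ar}. So the question of
\cite{BF} about finite quandles is answered here only for the property of being a boundary spine. For handlebodies and
links we need infinite solvable groups.

\item[(b)] \emph{Does Theorem~\ref{main} hold for $b_1(G)=n\geq3$, with $F_n$ in place of $F$?} Our proof uses in an
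essential way that a generator of a module of rank 1 is unique up to a trivial unit. In higher rank there is no such
canonical choice. A positive answer would extend Theorem~\ref{cutnumber} to every genus and every number of components.

\item[(c)] \emph{If $\cut(M)=1$, how large is the first $c$ such that $\pi_1(M)$ does not map onto $P_c$?} A good bound
in terms of the number of crossings of a diagram would reduce the computation of the cut number to a single test, and would be
a step towards the practical method called for in \cite{BF}.
\end{enumerate}

\end{document}
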